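\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\setlist{itemsep=1pt,topsep=3pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dsg}{\mathrm{D}_{\mathrm{sg}}}
\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Rot}{\mathsf{R}}
\DeclareMathOperator{\Hom}{Hom}
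\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\gr}{gr}

\title{Categorical Torelli theorem for Fano varieties via Noether normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F08; Secondary 14J45, 13C14}
\keywords{Categorical Torelli theorem, Kuznetsov component, rotation functor, singularity category, Euler form, Perry's conjecture}

\begin{document}

\begin{abstract}
Let $X$ be a smooth Fano variety with $-K_X=rH$ and $1\le r\le\dim X-2$. We give a short proof that $(X,H)$ is determined by its Kuznetsov component and rotation functor whenever $H$ is globally generated. Lin and Zhang obtained this under the further assumption that $H$ is very ample or that the image of $|H|$ is dual to a hypersurface. In particular, Perry's conjecture holds for all smooth Fano varieties of dimension at least three with base point free anticanonical system.

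The idea is to write $X$ as a finite cover of $\PP^n$ and to follow one point of the generic fibre through an equivalence. Its image defines an integer-valued function on the generic fibre of the other variety. An Euler characteristic computes the variance of this function, and the variance is so small that the function singles out a rational point.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Does a Kuznetsov component remember points?}
Bondal and Orlov recover a smooth Fano variety from its derived category by recognizing the skyscraper sheaves \cite{BO01}. These sheaves do not lie in the Kuznetsov component, and the problem of recovering the variety from this smaller category has mostly been studied one family at a time. The methods include moduli of stable objects \cite{BMMS12}, Jacobian rings \cite{HR19,Pir24,Lin26} and Hodge theory \cite{DJR23}; see \cite{LZ26b} for the present state of the problem for hypersurfaces.

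A general theorem was recently proved by Lin and Zhang \cite{LZ26a}. They rebuild the categories of all hyperplane sections by $A_\infty$ deformation theory, find the singular sections by testing homological smoothness, and apply projective biduality. When the polarization is not very ample, a second argument studies the nodes of a generic tangent section. They report that a preprint of Ma, which we have not seen, takes essentially the same route in the very ample case.

Here we return to skyscraper sheaves. We show that the projection of a single one, together with its first-order deformations, carries enough information.

\subsection{Kuznetsov components and rotation functors}
Let $X$ be a smooth Fano variety of dimension $n$, and let $H=\cO(1)$ be a line bundle with $\omega_X\simeq\cO(-r)$, $r\ge1$. Put
\[
\Ku(X,H)=\langle\cO,\cO(1),\dots,\cO(r-1)\rangle^\perp\subset\Db(X).
\]
Write $\iota$ for the inclusion, $\pi$ for its left adjoint, and $T=(-)\otimes H$. The \emph{rotation functor} \cite{Kuz19} is $\Rot=\pi T\iota$. Multiplication by a section of $H$ is a natural transformation $\id\to T$, so there is a linear map
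\[
\theta\colon H^0(X,H)\longrightarrow\Hom(\id,\Rot).
\]

\subsection{The categorical Torelli theorem}

\begin{theorem}\label{thm:A}
Let $X$ and $Y$ be smooth complex Fano varieties, and let $H_X$ and $H_Y$ be globally generated line bundles with
\[
\omega_X^{-1}\simeq H_X^{\otimes r_X},\quad 1\le r_X\le\dim X-2,\qquad
\omega_Y^{-1}\simeq H_Y^{\otimes r_Y},\quad 1\le r_Y\le\dim Y-2.
\]
If some equivalence $\Ku(X,H_X)\simeq\Ku(Y,H_Y)$ commutes with the rotation functors, then $(X,H_X)\simeq(Y,H_Y)$.
\end{theorem}

\begin{remark}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item An isomorphism of polarized varieties identifies the spaces of sections, so it lies over a projective identification of the images of $|H_X|$ and $|H_Y|$. Thus Theorem~\ref{thm:A} contains both cases of the main theorem of Lin and Zhang \cite[Theorem~1.1 and Remark~1.2]{LZ26a}. Their hypothesis of very ampleness, or of a hypersurface dual, is not needed.
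\item As in \cite{LZ26a}, one may allow $r=n-1$ on either side if $\theta$ is bijective there. Apart from this bijectivity, our proof only uses $r<n$.
\item The paper \cite{LZ26a} has further results which we do not treat: the recovery of the categories of hyperplane sections, a variant with other exceptional sheaves in place of $\cO$, and a theorem on pluri-anticanonical embeddings.
\end{enumerate}
\end{remark}

\subsection{Perry's conjecture}
According to a conjecture of Perry \cite[Conjecture~1.4]{LZ26a}, the category $\cO_X^\perp$ should determine any smooth Fano variety $X$.

\begin{corollary}\label{cor:B}
Let $X$ and $Y$ be smooth complex Fano varieties of dimension at least three such that $|-K_X|$ and $|-K_Y|$ have no base points. If $\cO_X^\perp\simeq\cO_Y^\perp$, then $X\simeq Y$.
\end{corollary}

This applies, for example, to sextic double solids and to del Pezzo threefolds of degree one, which fail the dual hypersurface condition \cite[Section~10.7]{LZ26a}. Likewise, Theorem~\ref{thm:A} applies when $|H|$ maps $X$ onto $\PP^n$, in which case the dual is empty. For earlier results on such varieties by other methods, see \cite{DJR23,Lin26}.

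\subsection{Outline of the proof and its ingredients}
The map $\theta$ is bijective, so an equivalence identifies $H^0(X,H_X)$ with $H^0(Y,H_Y)$. A general choice of $n+1$ sections then gives finite morphisms $X\to\PP^n\leftarrow Y$. Extend scalars to $k=\CC(X)$, and let $\Gamma_X$ and $\Gamma_Y$ be the two generic fibres. The first has a tautological $k$-point $x$. It suffices to find a $k$-point of the second.

\emph{Step 1: the point.} Orlov's theorem identifies the Kuznetsov component with the graded singularity category of the section ring. The point $x$ gives an object $P$ of this category. We express the fact that $x$ is a reduced point of $\Gamma_X$ by three properties of $P$. They pass to the image $F$ of $P$ under the equivalence.

\emph{Step 2: the fibre.} These properties make a Clifford algebra act on the restriction of $F$ to the cone over $\Gamma_Y$. The restriction therefore splits into $2^n$ twisted shifts of one object $M$. The dimensions of the graded self-extensions of $M$ can be read off from those of $F$.

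\emph{Step 3: the ranks.} Let $\rho(y)$ be the rank of $M$ at a geometric point $y$ of $\Gamma_Y$, and let $\bar\rho$ be the mean value. An average of Euler characteristics equals $\sum_y(\rho(y)-\bar\rho)^2$. Computed on $X$, it equals $1-1/\deg\Gamma_X$. If $\deg\Gamma_X\le\deg\Gamma_Y$, as we may assume, this forces $\rho$ to distinguish one point from all the others. That point is rational.

Several ingredients are borrowed. The expansion of mutation kernels in Section~\ref{ss:mutations} comes from \cite{Pir24} and \cite[Sections~2 and~3]{LZ26a}; we include its short proof. The use of a Galois set over a function field to recover a finite cover is from \cite[Section~7]{LZ26a}. Step~2 adapts the Clifford actions that Dyckerhoff and Murfet use to push forward matrix factorizations \cite{DM13,Mur18}. The average in Step~3 is an analogue of Hochster's theta pairing, which for graded hypersurfaces is related to the intersection form by \cite{MPSW11}. Beyond standard facts, the results we quote are those of Buchweitz and Orlov stated in Section~\ref{ss:orlov}.

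\subsection{Organization}
Section~\ref{sec:prelim} contains the background. Sections~\ref{sec:points}, \ref{sec:fibre} and~\ref{sec:euler} carry out the three steps, and Section~\ref{sec:main} proves Theorem~\ref{thm:A} and Corollary~\ref{cor:B}.

\subsection*{Conventions}
As in \cite{LZ26a}, equivalences of Kuznetsov components, their commutation with rotation functors, and the spaces $\Hom(\id,\Rot[j])$ are understood in the $\CC$-linear dg enhanced sense. They are therefore described by Fourier--Mukai kernels and morphisms of kernels \cite[Theorem~8.15]{Toe07}. In Sections~\ref{sec:prelim}--\ref{sec:euler}, $k$ is a field containing $\CC$, and $(X,H)$ is the base change to $k$ of a smooth complex Fano $n$-fold with $\omega_X\simeq\cO(-r)$, $r\ge1$. Modules are graded and finitely generated, and their morphisms have degree zero.

\section{Preliminaries}\label{sec:prelim}

\subsection{Mutations}\label{ss:mutations}
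By Kodaira vanishing, $H^j(X,\cO(m))=0$ if $j>0$ and $m>-r$, and also if $j<n$ and $m<0$. Let $L_a$ be the left mutation through $\cO(a)$. Its kernel is the complex $[\cO(-a)\boxtimes\cO(a)\to\cO_\Delta]$ in degrees $-1$ and $0$. We have $\iota\pi=L_0\cdots L_{r-1}$ and $TL_a=L_{a+1}T$. Moreover $\iota\Rot=L_0T\iota$, because $L_1,\dots,L_{r-1}$ fix $F(1)$ for $F\in\Ku(X,H)$. It follows that
\begin{equation}\label{eq:powers}
\iota\Rot^m\pi\simeq L_0L_1\cdots L_{m+r-1}T^m\quad(m\ge0),\qquad
\Rot^r\simeq\pi T^r\iota\simeq\mathsf S^{-1}[n],
\end{equation}
where $\mathsf S$ is the Serre functor of $\Ku(X,H)$. The last isomorphism is Serre duality on $X$ combined with adjunction.

\begin{lemma}\label{lem:cone}
For $m\ge0$, let $C_m$ be the cone of the natural morphism $T^m\to\iota\Rot^m\pi$. The kernel of $C_m$ is an iterated extension of objects $\cO(a)\boxtimes\cO(b)[p]$ with $1\le p\le m+r$.
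\end{lemma}

\begin{proof}
Convolve the $m+r$ two-term kernels in \eqref{eq:powers}. Choosing $\cO_\Delta$ in every factor gives $T^m$. Choosing the other term in the factors $a_1<\dots<a_p$ gives $\cO(m-a_p)\boxtimes\cO(a_1)[p]$ tensored with $\bigotimes_i\RG(X,\cO(a_{i+1}-a_i))$, and the latter is a vector space in degree zero.
\end{proof}

\begin{corollary}\label{cor:estimate}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $r\le n-2$, then $\theta$ is bijective and $\Hom(\id,\Rot[j])=0$ for $j<0$.
\item Let $G$ be a sheaf of finite length and $m\ge0$. The natural map
\[
\Ext^j(G,G(m))\longrightarrow\Hom(G,\iota\Rot^m\pi G[j])=\Hom(\pi G,\Rot^m\pi G[j])
\]
is bijective for $m+j<n-r$ and injective for $m+j=n-r$. For $(m,j)=(1,0)$ it sends multiplication by a section $s$ to $\theta(s)_{\pi G}$.
\end{enumerate}
\end{corollary}

\begin{proof}
A sheaf supported in codimension $n$ on a smooth variety has no $\Ext^j$ to a line bundle for $j<n$. Apply this to $\cO_\Delta$ and to $G$. By Lemma~\ref{lem:cone}, both $\Hom(\id,C_m[j])$ and $\Hom(G,C_m(G)[j])$ vanish for $m+j<n-r$. This gives (2), the last assertion being naturality of $\id\to\iota\pi$. Since $\pi$ is a localization with right adjoint $\iota$, we have
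\[
\Hom(\id,\Rot[j])=\Hom(\pi,\Rot\pi[j])=\Hom(\id,\iota\Rot\pi[j]).
\]
For $r\le n-2$ and $j\le0$ this equals $\Hom(\id,T[j])=\Ext^j(\cO_\Delta,\Delta_*H)$, which gives (1).
\end{proof}

\subsection{Graded singularity categories}\label{ss:orlov}
Let $B=k\oplus B_1\oplus\cdots$ be a commutative Gorenstein graded ring having a system of parameters in $B_1$, and write $\omega_B\simeq B(-w)$. Coherent sheaves on $Z=\Proj B$ are then the same as $B$-modules modulo those of finite length. Let $\Dsg(B)$ be the quotient of $\Db(\gr B)$ by the perfect complexes. We say that $s\in B_1$ \emph{kills} an object $F$ of either category if $s\colon F\to F(1)$ is zero in that category.

By Buchweitz's theorem \cite[Theorem~4.4.1]{Buc21}, in its graded form, $\Dsg(B)$ is equivalent to the stable category of maximal Cohen--Macaulay modules. Hence its morphism spaces are finite-dimensional and commute with field extension, and its idempotents split, as they do in $\Db(\gr B)$. By the same theorem, $\Dsg(B)$ is equivalent to the homotopy category of acyclic complexes of free modules. An object corresponds to its \emph{complete resolution}, which agrees with a free resolution in all sufficiently negative degrees.

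\begin{theorem}[Orlov {\cite[Theorem~2.5 and its proof]{Orl09}}]\label{thm:orlov}
Define $\gamma_i\colon\Db(Z)\to\Dsg(B)$ by $\gamma_i(F)=\bigoplus_{m\ge i}\RG(Z,F(m))$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $w>0$, then $\gamma_{1-w}$ induces an equivalence $\Db(Z)/\langle\cO,\dots,\cO(w-1)\rangle\simeq\Dsg(B)$.
\item If $w<0$, then every $\gamma_i$ is fully faithful.
\end{enumerate}
\end{theorem}

The section ring $S=\bigoplus_{m\ge0}H^0(X,\cO(m))$ is Gorenstein of dimension $n+1$ with $\omega_S\simeq S(-r)$, by Kodaira vanishing and Serre duality \cite[Section~5.1]{GW78}. Assume from now on that $H$ is globally generated, so that $S_1$ contains a system of parameters.

\begin{proposition}\label{prop:dictionary}
The functor $\gamma=\gamma_{1-r}$ satisfies $\gamma\simeq\gamma\iota\pi$ and restricts to an equivalence $\Ku(X,H)\simeq\Dsg(S)$. This equivalence turns $\Rot$ into the twist $(1)$, and $\theta(s)$ into multiplication by $s$.
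\end{proposition}

\begin{proof}
The first sentence is Theorem~\ref{thm:orlov}(1). For $F\in\Ku(X,H)$, the natural map $\gamma(\Rot F)\simeq\gamma(F(1))\to\gamma(F)(1)$ is an isomorphism, since its cone is $\RG(X,F(1-r))=0$. Its composite with $\gamma(\theta(s)_F)$ is multiplication by $s$.
\end{proof}

\section{Framed points}\label{sec:points}

In Sections~\ref{sec:points}--\ref{sec:euler} we assume $r<n$, and we fix sections $s_0,t_1,\dots,t_n\in S_1$ without common zeros such that the finite scheme
\[
\Gamma=\{t_1=\dots=t_n=0\}\subset X
\]
is \'etale over $k$. These sections form a regular sequence in any order. For an object $F$ we put
\[
e_F(m,j)=\dim_k\Hom(F,F(m)[j]).
\]
For $c\in\ZZ$, the sequence $m\mapsto e(m,c-m)$ is the $c$-th \emph{row} of a function $e$ on $\ZZ^2$. We call $e$ \emph{half-bounded} if each row vanishes for $m\gg0$ or for $m\ll0$.

\begin{definition}\label{def:framed}
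An object $F$ of $\Db(\gr S)$ or of $\Dsg(S)$ is a \emph{framed point} if:
\begin{enumerate}[label=(P\arabic*)]
\item $\Hom(F,F)=k$ and $\Hom(F,F(2)[-2])=0$;
\item $t_1,\dots,t_n$ kill $F$;
\item there are morphisms $\xi_1,\dots,\xi_n\colon F(1)\to F[1]$ such that $t_i$ kills $\Cone(\xi_l\circ s_0)$ if and only if $i\ne l$.
\end{enumerate}
\end{definition}

These conditions, and the function $e_F$, are preserved by any exact $k$-linear equivalence that commutes with $(1)$ and with multiplication by $s_0,t_1,\dots,t_n$.

\begin{proposition}\label{prop:point}
Let $x\in\Gamma(k)$ and $P=\bigoplus_{m\ge0}H^0(\cO_x(m))\simeq k[s_0]$. Then $P$ is a framed point both in $\Db(\gr S)$ and in $\Dsg(S)$. The function $e_P$, computed in $\Dsg(S)$, is half-bounded.
\end{proposition}

\begin{proof}
In $\Db(\gr S)$, conditions (P1) and (P2) are clear. The functions $t_i/s_0$ are local coordinates at $x$. Let $G_l=k[\epsilon]/(\epsilon^2)$, with $\epsilon=t_l/s_0$, be the structure sheaf of the $l$-th coordinate tangent vector, and put
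\[
N_l=\bigoplus_{m\ge0}H^0(G_l(m))=k[s_0,\epsilon]/(\epsilon^2),\qquad\deg\epsilon=0.
\]
Then $t_i$ is zero on $N_l$ exactly when $i\ne l$, and $N_l$ is an extension of $P$ by $\epsilon N_l\simeq P$. The submodule spanned by $1$ and the elements of positive degree is an extension of $P$ by $s_0\epsilon N_l\simeq P(-1)$. Let $\xi_l\in\Ext^1(P,P(-1))=\Hom(P(1),P[1])$ be its class. The pushout of this extension along $s_0\colon P(-1)\to P$ is $N_l$, so $\Cone(\xi_l\circ s_0)\simeq N_l[1]$. This proves (P3).

Now pass to $\Dsg(S)$. Up to a twist, Proposition~\ref{prop:dictionary} identifies $P$ with $\pi\cO_x$ and $N_l$ with $\pi G_l$. By Corollary~\ref{cor:estimate}(2), $t_l$ still does not kill $N_l$, so (P2) and (P3) persist. The same corollary gives
\[
e_P(m,j)=\dim\Ext^j(\cO_x,\cO_x)\qquad(m\ge0,\ m+j<n-r).
\]
This proves (P1), and shows that the rows $c<n-r$ vanish for $m\gg0$. By the formula for $\mathsf S$ in \eqref{eq:powers}, $e_P(m,j)=e_P(-r-m,n-j)$. Hence the rows $c>0$ vanish for $m\ll0$. As $r<n$, every row is of one of these two kinds.
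\end{proof}

\section{Restriction to the fibre}\label{sec:fibre}

Let $A=S/(t_1,\dots,t_n)$. This is a Gorenstein ring of dimension one with $\Proj A=\Gamma$ and $\omega_A\simeq A(n-r)$. The functor $F\mapsto\bar F=F\otimes^{\mathrm L}_SA$ is defined both on bounded derived categories and on singularity categories. It is computed by reducing a free, respectively complete, resolution modulo $(t_1,\dots,t_n)$. We call an object $M$ a \emph{core} of $F$ if
\begin{equation}\label{eq:core}
\bar F\simeq\bigoplus_{I\subset\{1,\dots,n\}}M(|I|)[-|I|].
\end{equation}

\begin{proposition}\label{prop:core}
Let $F$ be a framed point in $\Db(\gr S)$ or in $\Dsg(S)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The object $F$ has a core.
\item If $e_F$ is half-bounded and $M$ is a core of $F$, then $e_M$ is determined by $n$ and $e_F$ alone.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(E,\partial)$ be a free, respectively complete, resolution of $F$. Let $\cE$ be its bigraded endomorphism algebra, $\cE^j_m=\prod_p\Hom(E^p,E^{p+j}(m))$, with differential the graded commutator $[\partial,-]$. Thus $H^j(\cE)_m=\Hom(F,F(m)[j])$. Represent the morphisms in (P3) by cocycles $\xi_l\in\cE^1_{-1}$. By (P2) there are $h_i\in\cE^{-1}_1$ with $[\partial,h_i]=t_i$.

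\emph{The Clifford relations.} Since the $t_i$ are central, $[h_i,h_l]\in\cE^{-2}_2$ and $[h_i,\xi_l]\in\cE^0_0$ are cocycles. By (P1), the first is a coboundary and the second is cohomologous to a scalar $c_{il}\in k$. Up to shift, $\Cone(\xi_l\circ s_0)$ is $E\oplus E$ with the differential $D$ below, and
\[
D=\begin{pmatrix}\partial&s_0\xi_l\\0&\partial\end{pmatrix},\qquad
\left[D,\begin{pmatrix}h_i&0\\0&h_i\end{pmatrix}\right]=\begin{pmatrix}t_i&s_0[h_i,\xi_l]\\0&t_i\end{pmatrix}.
\]
So on this cone $t_i$ is homotopic to $-c_{il}\nu$, where $\nu=\left(\begin{smallmatrix}0&s_0\\0&0\end{smallmatrix}\right)$. Condition (P3) for $i=l$ shows that $c_{ll}\ne0$ and that $\nu$ is not null-homotopic. For $i\ne l$ it then gives $c_{il}=0$. Rescale $\xi_l$ so that $c_{ll}=1$. Modulo $(t_1,\dots,t_n)$ the $h_i$ become cocycles. We obtain morphisms $h_i\colon\bar F\to\bar F(1)[-1]$ and $\xi_l\colon\bar F\to\bar F(-1)[1]$ with
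\begin{equation}\label{eq:clifford}
h_ih_l+h_lh_i=0,\qquad h_i\xi_l+\xi_lh_i=\delta_{il}.
\end{equation}

\emph{The splitting.} Put $\varepsilon=h_1\xi_1$, so that $1-\varepsilon=\xi_1h_1$. From $h_1^2=0$ we get $\varepsilon h_1=h_1$, so $\varepsilon$ is idempotent. Let $F'$ be its image. Then $h_1$ and $\xi_1$ induce inverse isomorphisms between the image of $1-\varepsilon$ and $F'(1)[-1]$. Therefore
\[
\bar F\simeq F'\oplus F'(1)[-1].
\]
Let $z$ be one of the $h_i$ or $\xi_i$ with $i\ge2$. It anticommutes with $h_1$, so $z\varepsilon=-h_1z\xi_1=\varepsilon z\varepsilon$. These morphisms therefore restrict to $F'$, where they again satisfy \eqref{eq:clifford}. Splitting $n$ times in this way proves (1).

\emph{The dimension count.} Define the shift along rows by $(qe)(m,j)=e(m-1,j+1)$. Let $\cE^{(i)}$ be the endomorphism algebra of $E/(t_1,\dots,t_i)E$. There are exact sequences of complexes
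\[
0\longrightarrow\cE^{(i-1)}(-1)\xrightarrow{\ t_i\ }\cE^{(i-1)}\longrightarrow\cE^{(i)}\longrightarrow0,
\]
and $t_i=[\partial,h_i]$ is zero on cohomology. Hence $e_{\bar F}=(1+q)^ne_F$. Computing $e_{\bar F}$ from \eqref{eq:core} instead, we find
\begin{equation}\label{eq:count}
(1+q)^n(1+q^{-1})^ne_M=(1+q)^ne_F.
\end{equation}
Choose in each row a direction in which $e_F$ eventually vanishes, and consider the functions which eventually vanish in these directions. Since $0\le e_M\le e_{\bar F}$, the function $e_M$ is one of them. The operators $1+q^{\pm1}$ preserve this class of functions. They are injective on it, because a function in the kernel has constant absolute value along each row. So \eqref{eq:count} determines $e_M$.
\end{proof}

\begin{corollary}\label{cor:corepoint}
For $P$ as in Proposition~\ref{prop:point}, the object $P(-n)[n]\in\Dsg(A)$ is a core of $P\in\Dsg(S)$.
\end{corollary}

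\begin{proof}
By Propositions~\ref{prop:point} and~\ref{prop:core}, $P$ has a core $M$ in $\Db(\gr A)$. The Koszul resolution of $A$ shows that $\bar P$ has cohomology in degrees $-n,\dots,0$, with $H^{-n}(\bar P)=P(-n)$. Both $M$ and $M(n)[-n]$ are summands of $\bar P$, so $M$ is concentrated in degree $-n$. By \eqref{eq:core}, $M\simeq P(-n)[n]$. Now pass to $\Dsg(A)$.
\end{proof}

\section{The Euler form of the fibre}\label{sec:euler}

Let $d=\deg\Gamma$. For a bounded complex $M$ of $A$-modules and $y\in\Gamma(\bar k)$, let $\rho_M(y)\in\ZZ$ be the alternating sum of the ranks at $y$ of the associated sheaves on $\Gamma$. The function $\rho_M$ is invariant under $\operatorname{Gal}(\bar k/k)$. Write $\bar\rho_M$ for its mean value, and put
\begin{equation}\label{eq:variance}
Q(M)=\sum_{y}\bigl(\rho_M(y)-\bar\rho_M\bigr)^2=\frac1d\sum_{\{y,z\}}\bigl(\rho_M(y)-\rho_M(z)\bigr)^2,
\end{equation}
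where the second sum is over unordered pairs of geometric points.

\begin{proposition}\label{prop:euler}
For $M\in\Dsg(A)$, the sums $\chi_M(m)=\sum_j(-1)^je_M(m,j)$ are finite. There are finitely many rational numbers $a_i$, with sum $1$, such that
\begin{equation}\label{eq:average}
\sum_ia_i\,\chi_M(m-i)=Q(M)\qquad\text{for all }m\in\ZZ.
\end{equation}
Consequently $Q(M)$ is determined by the function $e_M$ alone, independently of $A$.
\end{proposition}

\begin{proof}
We may assume that $k$ is algebraically closed. The quotients of $A$ by its homogeneous primes are $k$ and the modules $P_y=\gamma_0(\cO_y)\simeq k[s_0]$, $y\in\Gamma$. Every module has a finite filtration by twists of these, and there are exact sequences
\begin{equation}\label{eq:line}
0\longrightarrow P_y(-1)\xrightarrow{\ s_0\ }P_y\longrightarrow k\longrightarrow0.
\end{equation}
So the twists of the $P_y$ generate $\Dsg(A)$. By Theorem~\ref{thm:orlov}(2), the $P_y$ are exceptional and mutually orthogonal.

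The dimension of $\bigoplus_j\Hom(P_y,k(m)[j])$ is the number of summands $A(m)$ in the minimal complete resolution of $P_y$. It is finite: by minimality of this resolution and of its dual, the degrees of the generators tend to $+\infty$ at one end and to $-\infty$ at the other. By \eqref{eq:line} and induction on $|m|$, the space $\bigoplus_j\Hom(P_y,P_z(m)[j])$ is finite-dimensional for all $m$. Hence the Euler form $\chi$ is defined on $\mathsf K=K_0(\Dsg(A))\otimes\QQ$, and $\chi_M(m)=\chi(M,M(m))$.

Let $\tau$ be the isometry of $\mathsf K$ given by the twist $(-1)$. By \eqref{eq:line}, $(1-\tau)[P_y]=[k]$ for all $y$, so $\mathsf K'=(1-\tau)\mathsf K$ is spanned by the twists of $[k]$. Modulo $\mathsf K'$ we have $[M(m)]\equiv\sum_y\rho_M(y)[P_y]$. The same formula for the module $A$ gives $\sum_y[P_y]\equiv0$. Therefore
\[
[M(m)]\equiv v\pmod{\mathsf K'},\qquad\text{where}\quad v=\sum_y\bigl(\rho_M(y)-\bar\rho_M\bigr)[P_y].
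\]
The coefficients of $v$ add up to zero, so $\tau v=v$. As $\tau$ is an isometry, this implies $\chi(\mathsf K',v)=0$.

Put $a_i=\frac1d\dim(A/s_0A)_i$ and $\alpha=\sum_ia_i\tau^i$. Since $A$ is free of rank $d$ over $k[s_0]$, we have $\sum_ia_i=1$, so $\alpha v=v$. Since $A/s_0A$ is perfect, $\alpha[k]=\frac1d[A/s_0A]=0$, so $\alpha\mathsf K'=0$. Thus
\[
\sum_ia_i\,\chi_M(m-i)=\chi\bigl([M],\alpha[M(m)]\bigr)=\chi([M],v)=\chi(v,v)=Q(M).
\]

Finally, suppose that the same sequence $\chi_M$ satisfies \eqref{eq:average} with other weights $a'_l$ of sum $1$ and another constant $Q'$. Then $Q(M)=\sum_{i,l}a_ia'_l\,\chi_M(-i-l)=Q'$.
\end{proof}

The next lemma is the familiar description of the shortest vectors in the dual of a root lattice of type $A$.

\begin{lemma}\label{lem:rational}
If $Q(M)\ne0$, then $Q(M)\ge1-1/d$. If in addition equality holds, then $\Gamma$ has a $k$-point.
\end{lemma}

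\begin{proof}
Let $\Sigma\subset\Gamma(\bar k)$ be the set where $\rho_M$ is largest, and let $b=|\Sigma|$. Since $\rho_M$ is not constant, $0<b<d$. By \eqref{eq:variance}, $d\,Q(M)\ge b(d-b)\ge d-1$. In the case of equality, $\Sigma$ or its complement is a single point. Both sets are Galois stable, so this point is rational.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:A}}
Let $\Phi\colon\Ku(X,H_X)\to\Ku(Y,H_Y)$ be the equivalence, and fix an isomorphism $\Phi\Rot_X\simeq\Rot_Y\Phi$.

\emph{The dimensions agree.} Put $m=r_X-r_Y$ and $c=\dim X-\dim Y$. For this paragraph we may assume $m\ge0$. Comparing Serre functors in \eqref{eq:powers} gives $\Rot_Y^m\simeq[c]$. Let $F=\pi\cO_y$ for a closed point $y\in Y$; it is nonzero by Corollary~\ref{cor:estimate}(2). By Lemma~\ref{lem:cone}, $F[lc]\simeq\Rot_Y^{lm}F$ has no cohomology sheaves in positive degrees for any $l\ge0$, so $c\ge0$. Since $m-c<\dim Y-r_Y$, Corollary~\ref{cor:estimate}(2) gives
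\[
\Ext^{-c}(\cO_y,\cO_y)\simeq\Hom(F,\Rot_Y^mF[-c])\ne0,
\]
so $c\le0$. Let $n$ be the common dimension, and put $d_X=H_X^n$ and $d_Y=H_Y^n$. By symmetry we assume from now on that $d_X\le d_Y$.

\emph{Two covers of $\PP^n$.} By Corollary~\ref{cor:estimate}(1), $\Phi$ identifies $H^0(X,H_X)$ with $H^0(Y,H_Y)$, compatibly with $\theta$. General elements $s_0,\dots,s_n$ of this space have no common zero on $X$ or on $Y$. They define finite surjections
\[
X\longrightarrow\PP^n\longleftarrow Y
\]
of degrees $d_X$ and $d_Y$. Here $d_X\ge2$, since otherwise $(X,H_X)\simeq(\PP^n,\cO(1))$ and $r_X=n+1$.

Put $K=\CC(\PP^n)$ and $k=\CC(X)$, and let $u_i\in k$ be the rational function $s_i/s_0$. Extend scalars from $\CC$ to $k$, and put $t_i=s_i-u_is_0$. The sections $t_1,\dots,t_n$ cut out on $X_k$ and $Y_k$ the fibres over the point $(1:u_1:\dots:u_n)\in\PP^n(k)$. These fibres are
\[
\Gamma_X=\Spec\bigl(\CC(X)\otimes_Kk\bigr),\qquad\Gamma_Y=\Spec\bigl(\CC(Y)\otimes_Kk\bigr).
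\]
They are \'etale of degrees $d_X$ and $d_Y$, so Sections~\ref{sec:points}--\ref{sec:euler} apply on both sides. Let $S_X$ and $S_Y$ be the section rings of $X_k$ and $Y_k$.

The invertibility of $\Phi$ and its compatibility with $\Rot$ and the $\theta(s_i)$ are expressed by isomorphisms of kernels and equalities of morphisms of kernels. They therefore survive the extension of scalars. By Proposition~\ref{prop:dictionary}, we obtain an exact $k$-linear equivalence
\[
\Psi\colon\Dsg(S_X)\longrightarrow\Dsg(S_Y)
\]
commuting with $(1)$ and with multiplication by the $s_i$, and hence by the $t_i$.

\emph{A rational point.} Let $x$ be the tautological $k$-point of $\Gamma_X$, and let $P\in\Dsg(S_X)$ be the framed point of Proposition~\ref{prop:point}. Then $\Psi(P)$ is a framed point, and $e_{\Psi(P)}=e_P$ is half-bounded. Let $M$ be a core of $\Psi(P)$, and let $M_0=P(-n)[n]$ be the core of $P$ from Corollary~\ref{cor:corepoint}. Proposition~\ref{prop:core}(2) gives $e_M=e_{M_0}$. Up to sign, $\rho_{M_0}$ is the characteristic function of $x$. So Proposition~\ref{prop:euler} gives
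\[
Q(M)=Q(M_0)=1-\frac1{d_X},\qquad\text{and thus}\qquad 0<Q(M)\le1-\frac1{d_Y}.
\]
By Lemma~\ref{lem:rational}, $d_X=d_Y$ and $\Gamma_Y$ has a $k$-point.

Such a point is a $K$-embedding $\CC(Y)\to\CC(X)$. It is an isomorphism, because the degrees over $K$ are equal. Now $X$ and $Y$ are the normalizations of $\PP^n$ in their function fields, so they are isomorphic over $\PP^n$. Both polarizations are pulled back from $\cO_{\PP^n}(1)$, and therefore $(X,H_X)\simeq(Y,H_Y)$.\qed

\subsection{Proof of Corollary~\ref{cor:B}}
We deduce the corollary as in \cite[Lemma~6.3]{LZ26a}. Take $H=-K$ and $r=1$ on both sides. An equivalence $\Phi\colon\cO_X^\perp\simeq\cO_Y^\perp$ commutes with Serre functors, so \eqref{eq:powers} gives $\Phi\Rot_X\Phi^{-1}\simeq\Rot_Y[c]$ with $c=\dim X-\dim Y$. By Corollary~\ref{cor:estimate}(1) for $X$,
\[
\Hom(\id,\Rot_Y[c])\simeq H^0(X,-K_X)\ne0.
\]
The same corollary for $Y$ gives $c\ge0$, and $c=0$ by symmetry. Thus $\Phi$ commutes with the rotation functors, and Theorem~\ref{thm:A} applies.\qed

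\begin{thebibliography}{MPSW11}

\bibitem[BMMS12]{BMMS12} M.~Bernardara, E.~Macr\`\i, S.~Mehrotra and P.~Stellari, \emph{A categorical invariant for cubic threefolds}, Adv. Math. \textbf{229} (2012), 770--803.

\bibitem[BO01]{BO01} A.~Bondal and D.~Orlov, \emph{Reconstruction of a variety from the derived category and groups of autoequivalences}, Compositio Math. \textbf{125} (2001), 327--344.

\bibitem[Buc21]{Buc21} R.-O.~Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. \textbf{262}, Amer. Math. Soc., 2021.

\bibitem[DJR23]{DJR23} H.~Dell, A.~Jacovskis and F.~Rota, \emph{Cyclic covers: Hodge theory and categorical Torelli theorems}, arXiv:2310.13651.

\bibitem[DM13]{DM13} T.~Dyckerhoff and D.~Murfet, \emph{Pushing forward matrix factorizations}, Duke Math. J. \textbf{162} (2013), 1249--1311.

\bibitem[GW78]{GW78} S.~Goto and K.~Watanabe, \emph{On graded rings, I}, J. Math. Soc. Japan \textbf{30} (1978), 179--213.

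\bibitem[HR19]{HR19} D.~Huybrechts and J.~V.~Rennemo, \emph{Hochschild cohomology versus the Jacobian ring and the Torelli theorem for cubic fourfolds}, Algebr. Geom. \textbf{6} (2019), 76--99.

\bibitem[Kuz19]{Kuz19} A.~Kuznetsov, \emph{Calabi--Yau and fractional Calabi--Yau categories}, J. Reine Angew. Math. \textbf{753} (2019), 239--267.

\bibitem[Lin26]{Lin26} X.~Lin, \emph{Group action of Hochschild--Serre algebra and categorical reconstruction}, arXiv:2609.07562.

\bibitem[LZ26a]{LZ26a} X.~Lin and S.~Zhang, \emph{Categorical Torelli theorem for smooth Fano varieties}, arXiv preprint, October 2026.

\bibitem[LZ26b]{LZ26b} X.~Lin and S.~Zhang, \emph{Categorical Torelli and Fourier--Mukai partners of hypersurfaces}, arXiv:2611.05915.

\bibitem[MPSW11]{MPSW11} W.~F.~Moore, G.~Piepmeyer, S.~Spiroff and M.~E.~Walker, \emph{Hochster's theta invariant and the Hodge--Riemann bilinear relations}, Adv. Math. \textbf{226} (2011), 1692--1714.

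\bibitem[Mur18]{Mur18} D.~Murfet, \emph{The cut operation on matrix factorisations}, J. Pure Appl. Algebra \textbf{222} (2018), 1911--1955.

\bibitem[Orl09]{Orl09} D.~Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, in: Algebra, arithmetic, and geometry, Vol.~II, Progr. Math. \textbf{270}, Birkh\"auser, 2009, 503--531. Numbering as in arXiv:math/0503632.

\bibitem[Pir24]{Pir24} D.~Pirozhkov, \emph{Categorical Torelli theorem for hypersurfaces}, Bull. Lond. Math. Soc. \textbf{56} (2024).

\bibitem[To\"e07]{Toe07} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. \textbf{167} (2007), 615--667.

\end{thebibliography}

\end{document}
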